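\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\newcommand{\defin}[1]{\emph{#1}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ply}{ply}
\DeclareMathOperator{\bn}{bn}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sm}{\smallsetminus}

\title{\MakeUppercase{Basis Number, Treewidth, and Clique Minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every graph of treewidth at most $k$, and hence every graph of pathwidth at most $k$, has basis number $O(\log k)$. The previous bounds were $4k$ for pathwidth and $O(k^5)$ for treewidth, and Miraftab, Morin, and Yuditsky conjectured a linear bound for treewidth. We then show that every $K_t$-minor-free graph has basis number $O(\log t)$, where the previous bound was a polynomial in $t$ of large degree. Finally, if a graph has a path decomposition with adhesions of size at most $k$ whose parts have basis number at most $b$, then its basis number is at most $b+O(\log k)$. In all three results the logarithmic term is optimal up to a constant factor.
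\end{abstract}

\section{Introduction}

The \defin{cycle space} $\CC(G)$ of a graph\footnote{Graphs in this paper are finite and simple. We regard the cycle space of a subgraph of $G$ as a subspace of $\CC(G)$.} $G$ consists of the sets of edges that meet every vertex an even number of times. It is a vector space over $\mathbb{F}_2$, with the symmetric difference $\oplus$ as addition. For a family $\mathcal{B}$ of edge sets or subgraphs of $G$, the \defin{ply} $\ply(e,\mathcal{B})$ of an edge $e$ counts, with multiplicity, the members of $\mathcal{B}$ that contain $e$, and $\ply(\mathcal{B})$ is the largest of these counts. The \defin{basis number} $\bn(G)$ is the smallest ply of a basis of $\CC(G)$ or, equivalently, of a family that spans $\CC(G)$.

This parameter was introduced by Schmeichel \cite{schmeichel}, following Mac~Lane's theorem \cite{maclane} that the planar graphs are exactly those with $\bn(G)\le 2$. Freedman and Hastings \cite{freedman} proved the bound $O(\log^2 n)$ for $n$-vertex graphs, and Lehner and Miraftab \cite{lehner} proved the bound $O(\log^2 g)$ for graphs of genus $g$. Knauer \cite{knauer} recently removed a logarithmic factor from both (see \cite{long} for an algorithmic version). We use his result in the following form.

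\begin{thm}[Knauer {\cite[Theorems 1.2 and 1.3]{knauer}}]\label{knauer}
  Let $r\ge 2$. If $\CC(G)$ has dimension at most $r$, or if $G$ has Euler genus at most $r$, then $\bn(G)\in O(\log r)$.
\end{thm}

Theorem~\ref{knauer} gives no bound in terms of pathwidth or treewidth,\footnote{A \defin{tree decomposition} $(B_x:x\in V(T))$ of $G$ assigns a \defin{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree $T$, so that both ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a non-empty subtree. It is a \defin{path decomposition} if $T$ is a path. Its \defin{width} is one less than the size of a largest bag. The \defin{treewidth} $\tw(G)$ and \defin{pathwidth} $\pw(G)$ are the smallest widths of a tree decomposition and of a path decomposition. The \defin{adhesions} are the sets $B_x\cap B_y$ with $xy\in E(T)$. The \defin{torso} at $x$ is obtained from $G[B_x]$ by turning each adhesion $B_x\cap B_y$ into a clique.} since graphs of bounded pathwidth can have arbitrarily large genus. Miraftab, Morin, and Yuditsky \cite{mmy} proved that $\bn(G)\le 4\pw(G)$ and conjectured that $\bn(G)\in O(\tw(G))$. Their theorem and the work of Geniet and Giocanti \cite{geniet} together give $\bn(G)\in O(\tw(G)^5)$. Our first result, proved in Section~\ref{proof_of_treewidth}, confirms the conjecture and improves all of these bounds exponentially.

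\begin{thm}\label{treewidth}
  For $k\ge 2$, every graph $G$ of treewidth at most $k$ has $\bn(G)\in O(\log k)$. In particular, this holds for every graph of pathwidth at most $k$.
\end{thm}

The number of vertices, the genus, and the treewidth each bound the order of a largest clique minor, so it is natural to look for one theorem that covers all three. Geniet and Giocanti \cite{geniet} showed that $K_t$-minor-free graphs have bounded basis number and, using \cite{mmy,gorsky}, obtained the bound $O(t^c)$ with $c\le 32210$. In Section~\ref{proof_of_minor} we determine the correct order of growth.

\begin{thm}\label{minor}
  For $t\ge 2$, every $K_t$-minor-free graph $G$ has $\bn(G)\in O(\log t)$.
\end{thm}

Theorems~\ref{treewidth} and~\ref{minor} are tight, by the girth argument of Banks and Schmeichel \cite{banks}. For each large $n$ there is a cubic graph with $m\le n$ vertices and girth $\gamma\in\Omega(\log n)$ \cite{erdos}. A basis of its cycle space has more than $m/2$ members, each containing at least $\gamma$ of the $3m/2$ edges, so its basis number exceeds $\gamma/3$. This graph has pathwidth less than $n$ and no $K_{n+1}$ minor. The same examples turn Theorem~\ref{minor} into a statement about every individual graph.

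\begin{cor}\label{hadwiger}
  If $G$ is not a forest and $K_\eta$ is its largest clique minor, then
  \[ \max\{\bn(H):H\subseteq G\}\in\Theta(\log\eta). \]
\end{cor}

Miraftab, Morin, and Yuditsky also consider path decompositions with large bags and small adhesions, for which they prove the bound $b+O(k\log^2 k)$. Theorem~\ref{treewidth} gives the optimal dependence on $k$ here as well.

\begin{thm}\label{adhesions}
  Let $B_0,\ldots,B_n$ be a path decomposition of $G$ with adhesions of size at most $k$, where $k\ge 2$. Let $H_0:=G[B_0]$ and $H_i:=G[B_i]-E(G[B_{i-1}\cap B_i])$ for $i\ge 1$. If $\bn(H_i)\le b$ for every $i$, then $\bn(G)\le b+O(\log k)$.
\end{thm}

All of these results come from one structural theorem, proved in Section~\ref{proof_of_cover}. We say that a family $\HH$ of subgraphs of $G$ \defin{generates} $G$ if $\CC(G)=\sum_{H\in\HH}\CC(H)$. In that case, taking an optimal basis for each member shows that
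\begin{equation}\label{product}
  \bn(G)\le\ply(\HH)\cdot\max_{H\in\HH}\bn(H).
\end{equation}

\begin{thm}\label{cover}
  Let $G$ have a tree decomposition with adhesions of size at most $k$, where $k\ge 2$. Then $G$ is generated by a family $\HH$ of subgraphs with $\ply(\HH)\le 21$, each of which becomes a forest when the vertices of some $O(k^3)$ bags are deleted.
\end{thm}

The important feature is that the ply does not depend on $k$. The polynomial loss occurs only in the number of bags, and it ends up inside a logarithm.

Our proof of Theorem~\ref{cover} passes requests for connections down a recursive decomposition, and shares them among alternative routes so that they do not accumulate. This idea goes back to Boja\'nczyk and Pilipczuk \cite{bojanczyk}, and Geniet and Giocanti \cite{geniet} first applied it to basis number. In those works the congestion grows with $k$. We keep it constant by alternating between two different decompositions. As in \cite{geniet}, the step to $K_t$-minor-free graphs uses the Graph Minor Structure Theorem.

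\section{The Proofs}

A graph \defin{links} a set $S$ if it contains a path between any two distinct vertices of $S$. For a subgraph $Z$ of a graph $X$, let $\partial_X Z$ be the set of vertices of $Z$ that are incident to an edge in $E(X)\sm E(Z)$. The graph $X-E(Z)$ keeps all the vertices of $X$. The first lemma is a variant of the merging lemmas in \cite{mmy,geniet}.

\begin{lem}\label{replace}
  Let $Z_1,\ldots,Z_m$ be pairwise edge-disjoint subgraphs of $X$. For each $i$, let $F_i$ be a subgraph of $Z_i$ that links $V(D)\cap\partial_X Z_i$ for every component $D$ of $Z_i$. Let $X^*$ be obtained from $X$ by deleting the edges in $E(Z_i)\sm E(F_i)$, for every $i$. Then $X^*,Z_1,\ldots,Z_m$ generate $X$. In particular, $\bn(X)\le\bn(X^*)+\max_i\bn(Z_i)$.
\end{lem}

\begin{proof}
  Let $C\in\CC(X)$. The vertices of odd degree in $C\cap E(Z_i)$ belong to $\partial_X Z_i$, and each component of $Z_i$ has an even number of them. Pair them up within components, and let $C_i$ be the sum of paths in $F_i$ that join the pairs. Then $C_i':=(C\cap E(Z_i))\oplus C_i$ is in $\CC(Z_i)$, and $C\oplus C_1'\oplus\cdots\oplus C_m'$ is in $\CC(X^*)$.
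\end{proof}

Taking $Z_1:=X_2$ and $F_1:=X_1\cap X_2$ in Lemma~\ref{replace} shows that
\begin{equation}\label{union}
  \CC(X_1\cup X_2)=\CC(X_1)+\CC(X_2)\quad\text{whenever $X_1\cap X_2$ is connected.}
\end{equation}
We also need a known fact about contractions \cite[Lemma 3.1]{bazargani}.

\begin{lem}\label{contract}
  Suppose that $G'$ consists of disjoint trees $T_v$, one for each $v\in V(G)$, and exactly one edge between $T_v$ and $T_w$ for each $vw\in E(G)$. Then $\bn(G)\le\bn(G')$.
\end{lem}

\begin{proof}
  Discarding the edges of the trees is a linear map from $\CC(G')$ to $\CC(G)$ that does not increase ply. It is surjective because every cycle of $G$ can be completed through the trees to a cycle of $G'$.
\end{proof}

The next lemma is the reason that requests do not accumulate.

\begin{lem}\label{three_paths}
  Let $I$ be a connected graph and let $\pi_1,\pi_2,\pi_3$ be pairs of vertices from a set $U\subseteq V(I)$. There are paths $P_1,P_2,P_3$ in $I$, with $P_i$ joining the two vertices of $\pi_i$, such that every vertex $z\notin U$ for which $I-z$ links $U$ is on at most two of them.
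\end{lem}

\begin{proof}
  We first show that, in a $2$-connected graph, any three pairs can be joined by paths with no common internal vertex. Take an $st$-numbering \cite{lempel}: the vertices are $1,\ldots,n$, vertex $1$ is adjacent to $n$, and every other vertex has both a smaller and a larger neighbour. Then all sets of the form $[1,j]$, $[j,n]$, and $[1,i]\cup[j,n]$ induce connected subgraphs. Write the pairs as $a_i<b_i$, indexed so that $b_1\le b_2,b_3$ and $a_3\le a_2$. Choose the first path in $[1,b_1]$, the second in $[a_2,n]$, and the third in $[1,a_3]\cup[b_3,n]$. An internal vertex $z$ of the first two satisfies $a_3\le a_2<z<b_1\le b_3$, so it is not on the third.

  In general, start with arbitrary paths $P_1,P_2,P_3$. In each $2$-connected block where all three have an edge, reroute their subpaths in that block so that they have no common internal vertex. Suppose that $z\notin U$ is on all three resulting paths and that $I-z$ links $U$. The neighbours of $z$ on these paths all lie in the component of $I-z$ that contains $U$, so the edges joining them to $z$ lie in a single block. Then $z$ is internal to all three subpaths in that block, a contradiction.
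\end{proof}

\subsection{Proof of Theorem~\ref{cover}}\label{proof_of_cover}

Fix $G$ and a tree decomposition $(B_x:x\in V(T))$ with adhesions of size at most $k\ge 2$. Root $T$ arbitrarily, and write $B_N:=\bigcup_{x\in N}B_x$ for $N\subseteq V(T)$.

A \defin{piece} is a connected subgraph of $G$ with at least one edge. A \defin{partition} of a piece $X$ is a set $\ZZ$ of pairwise edge-disjoint pieces whose union is $X$. Its \defin{incidence graph} $I(\ZZ)$ is the connected bipartite graph with sides $V(X)$ and $\ZZ$ in which each $Z\in\ZZ$ is adjacent to its own vertices.

For $W\subseteq V(G)$, the \defin{$W$-bridges} of $X$ are the single edges of $X$ with both ends in $W$ and, for each component $D$ of $X-W$, the piece formed by the edges of $X$ with an end in $D$. They form a partition of $X$, and $\partial_X Z\subseteq W$ for each $W$-bridge $Z$.

Suppose that $W=B_N$ and that $Z$ arises from the component $D$. The nodes whose bags meet $D$ lie in a single component $T'$ of $T-N$, and each vertex of $V(Z)\cap W$ is in the adhesion of an edge between $T'$ and $N$. There is one such edge if $|N|=1$, and there are at most two if $N$ is closed under lowest common ancestors. Thus every $B_N$-bridge $Z$ satisfies
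\begin{equation}\label{attachments}
  |V(Z)\cap B_N|\le
  \begin{cases}
    k & \text{if $|N|=1$,}\\
    2k & \text{if $N$ is closed under lowest common ancestors.}
  \end{cases}
\end{equation}

In the recursion, each piece is asked to link one set of vertices and a few pairs. The first of our two decompositions replaces the request for a set by requests for at most three vertices in each part, which is the same as adding two pairs.

\begin{lem}\label{tripods}
  Let $X$ be a piece, let $S\subseteq V(X)$, and let $q:=\max\{0,|S|-3\}$. There are a set $N$ of at most $q$ nodes, a partition $\YY$ of $X$, and a set $R_Y\subseteq V(Y)$ of size at most $3$ for each $Y\in\YY$, such that
  \begin{enumerate}[nosep,label=(\alph*)]
    \item $\partial_X Y\subseteq B_N$ and $|\partial_X Y|\le kq$ for each $Y\in\YY$; and
    \item if $J_Y\subseteq Y$ links $R_Y$ for each $Y\in\YY$, then $\bigcup_{Y\in\YY}J_Y$ links $S$.
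  \end{enumerate}
\end{lem}

\begin{proof}
  We use induction on $s:=|S|$. If $s\le 3$, take $N:=\emptyset$, $\YY:=\{X\}$, and $R_X:=S$. Now let $s\ge 4$. Call a piece $Z\subseteq X$ \defin{central} if no component of $X-E(Z)$ contains two vertices of $S$. A single edge is not central.

  Two edge-disjoint pieces $Z$ and $Z'$ cannot both be central. Indeed, $Z'$ lies in one component of $X-E(Z)$. If $Z$ is central, then two other components each contain a vertex of $S$. Both of these components meet $Z$, so the two vertices are joined by a path that avoids $E(Z')$.

  It follows that, for some node $x$, no $B_x$-bridge of $X$ is central. Otherwise, each node $x$ has a central $B_x$-bridge $Z_x$, which arises from a component $D_x$ of $X-B_x$. Let $x$ select the edge of $T$ that leads towards the bags meeting $D_x$. Since $T$ has more nodes than edges, some edge $xy$ is selected by both of its ends. Then no bag meets both $D_x$ and $D_y$, so $Z_x$ and $Z_y$ are edge-disjoint, a contradiction.

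  Fix such a node $x$, and let $\ZZ$ be the set of $B_x$-bridges of $X$. Let $\tau$ be a subtree of $I(\ZZ)$ that contains $S$ and has all its leaves in $S$. We can arrange that every $Z\in\ZZ$ has degree at most $s-1$ in $\tau$. If some $Z$ has degree $s$, then $\tau$ is a subdivided star with centre $Z$ and leaf set $S$. Since $Z$ is not central, $I(\ZZ)-Z$ contains a path that joins two components of $\tau-Z$ and is internally disjoint from $\tau$. Add this path, delete the edge from $Z$ to one of those two components, and repeatedly delete leaves that are not in $S$. Now $Z$ has degree at most $s-1$, and all other degrees are at most $3\le s-1$.

  Let $S_Z$ be the set of neighbours of $Z$ in $\tau$, which is empty if $Z$ is not in $\tau$. Apply the inductive hypothesis to $Z$ and $S_Z$, for each $Z\in\ZZ$. Let $\YY$ be the union of the resulting partitions, and let $N$ consist of $x$ and the resulting sets of nodes. Then (b) holds, because each passage of $\tau$ through $Z$ can be replaced by a path between two vertices of $S_Z$.

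  Put $q_Z:=\max\{0,|S_Z|-3\}\le s-4$. Since $\tau$ has at most $s$ leaves, $\sum_Z(|S_Z|-2)\le s-2$, where the sum is over the bridges in $\tau$. Hence $\sum_{Z\in\ZZ}q_Z\le s-4$ if at least two of its terms are positive, and this also holds if at most one is. Therefore $|N|\le s-3$. Finally, if $Y\in\YY$ is contained in $Z\in\ZZ$, then $\partial_X Y\subseteq\partial_X Z\cup\partial_Z Y\subseteq B_N$, and \eqref{attachments} gives $|\partial_X Y|\le k+kq_Z\le kq$.
\end{proof}

The second decomposition produces parts that can be bypassed, so that Lemma~\ref{three_paths} applies.

\begin{lem}\label{bypass}
  Let $X$ be a piece with at least two edges, and let $S,U\subseteq V(X)$ with $|S|\le 2k^2$ and $|U|\le 12$. For a piece $Z\subseteq X$, write $\partial Z:=\partial_X Z\cup(V(Z)\cap S)$. There are a partition $\ZZ$ of $X$ into at least two pieces and subsets $\ZZ_1,\ldots,\ZZ_m$ of $\ZZ$ such that
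  \begin{enumerate}[nosep,label=(\alph*)]
    \item $|\partial Z|\le 2k$ for each $Z\in\ZZ$;
    \item for each $Z\in\ZZ$, either $Z$ is a single edge or $X-E(Z)$ links $U$;
    \item each $Z\in\ZZ$ is in at most two of the sets $\ZZ_j$, and the graphs $X_j:=\bigcup_{Z\in\ZZ_j}Z$ generate $X$; and
    \item for each $j$, there is a set $N_j$ of $O(k^3)$ nodes such that $\partial Z\subseteq B_{N_j}$ for every $Z\in\ZZ_j$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Call a piece $Z\subseteq X$ \defin{small} if $|\partial Z|\le 2k$, and \defin{essential} if $X-E(Z)$ does not link $U$. Among the small essential pieces, consider those that are minimal under inclusion, and let $\KK$ be a maximal pairwise edge-disjoint family of them. Let $X^-:=X-\bigcup_{K\in\KK}E(K)$, and let $\LL$ be the set of components of $X^-$ that have an edge. Then $\KK\cup\LL$ is a partition of $X$.

  We split each $M\in\KK\cup\LL$ further. For each vertex of $\partial M$, choose a node whose bag contains it. Choose one more node whose bag contains both ends of some edge of $M$. Let $N_M$ be the closure of these nodes under lowest common ancestors, so $|N_M|\le 2|\partial M|+1$. Let $\ZZ$ consist of the $B_{N_M}$-bridges of $M$, over all $M\in\KK\cup\LL$.

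  Since $\partial M\subseteq B_{N_M}$, every bridge $Z$ of $M$ has $\partial Z\subseteq B_{N_M}$, and (a) follows from \eqref{attachments}. One of the bridges of $M$ is a single edge, so $M$ has at least two bridges unless it is itself a single edge. In particular, $|\ZZ|\ge 2$. A bridge that is a proper subgraph of some $K\in\KK$ is not essential, by the minimality of $K$. A bridge of some $L\in\LL$ is not essential either, since otherwise it would contain a minimal small essential piece that could be added to $\KK$. This proves (b).

  For (c) and (d) we use the following observation.
  \begin{quote}
    $(*)$\quad Let $\KK'\subseteq\KK$. If, for each $K\in\KK'$, the other members of $\KK'$ all lie in one component $D_K$ of $X-E(K)$, then $|\KK'|\le 12$.
  \end{quote}
  To see this, assume that $|\KK'|\ge 2$. As each $K\in\KK'$ is essential, there is a vertex $u_K\in U$ outside $D_K$. Suppose that $u_K=u_{K'}$ for distinct $K,K'\in\KK'$. A shortest path in $X$ from this vertex to $V(K\cup K')$ uses no edge of $K\cup K'$, and by symmetry we may assume that it ends in $K'$. Then $u_K$ is in $D_K$, a contradiction. So $|\KK'|\le|U|\le 12$.

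  Let $\Gamma$ be the connected graph on $\KK\cup\LL$ in which two pieces are adjacent if they share a vertex. The members of $\LL$ are pairwise non-adjacent. By $(*)$, each component of $X^-$, including each isolated vertex, meets at most $12$ members of $\KK$. This has two consequences. First, each $L\in\LL$ has degree at most $12$ in $\Gamma$ and satisfies
  \begin{equation}\label{boundary}
    |\partial L|\le 24k+|V(L)\cap S|,
  \end{equation}
  because each vertex of $\partial_X L$ is in $\partial K$ for some neighbour $K$ of $L$. Second, each $K\in\KK$ has degree at most $24k$, because each vertex of $\partial K$ is in at most $11$ other members of $\KK$ and at most one member of $\LL$.

  A block of $\Gamma$ stays connected when any one vertex is deleted, so $(*)$ also shows that each block contains at most $12$ members of $\KK$. In a block with at least two vertices, each member of $\LL$ has a neighbour in $\KK$. Therefore every block has $O(k)$ vertices.

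  List the vertices of $\Gamma$ as $M_1,\ldots,M_m$, in non-decreasing order of distance from $M_1$. The \defin{top} of a block is its unique vertex closest to $M_1$. Let $\Gamma_j$ consist of $M_j$ and the vertices of all blocks whose top is $M_j$. Then $|\Gamma_j|\in O(k^2)$, and each vertex of $\Gamma$ is in one or two of these sets. Let $\ZZ_j$ consist of the bridges of the members of $\Gamma_j$, and let $N_j:=\bigcup_{M\in\Gamma_j}N_M$. The members of $\LL$ are vertex-disjoint, so \eqref{boundary} gives $|N_j|\in O(k^3)+O(|S|)=O(k^3)$. This proves (d).

  For $j\ge 2$, the set $\Gamma_1\cup\cdots\cup\Gamma_{j-1}$ contains $M_j$, and its other members lie in the component of $\Gamma-M_j$ that contains $M_1$. The members of $\Gamma_j\sm\{M_j\}$ lie in other components. Hence $X_j\cap(X_1\cup\cdots\cup X_{j-1})=M_j$, which is connected. Repeated use of \eqref{union} now proves (c).
\end{proof}

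\begin{proof}[Proof of Theorem~\ref{cover}]
  Let $c\ge 1$ be an absolute constant such that $|N_j|\le ck^3$ in Lemma~\ref{bypass}. Call a subgraph $H\subseteq G$ \defin{tame} if $H-B_N$ is a forest for some set $N$ of at most $ck^3$ nodes. The theorem follows by applying the next claim, with $S=\emptyset$ and $d=0$, to each component of $G$ that has an edge.

  \begin{clm}\label{technical}
    Let $X$ be a piece, let $S\subseteq V(X)$, let $\pi_1,\ldots,\pi_d$ be pairs of vertices of $X$, and let $w\in\{1,3\}$. Suppose that one of the following holds:
    \begin{enumerate}[nosep,label=(\roman*)]
      \item $X$ is a single edge and $d\le 6$;
      \item $|S|\le 2k^2$, $d\le 6$, and $w=1$;
      \item $|S|\le 2k$, $d\le 4$, and $w=3$.
    \end{enumerate}
    Then there are a forest $F\subseteq X$ that links $S$, a list $\mathcal{P}=(P_1,\ldots,P_d)$ of subgraphs of $X$ in which $P_i$ links $\pi_i$, and a family $\HH$ of tame subgraphs of $X$ that generates $X$, such that every edge $e$ of $X$ satisfies
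    \begin{equation}\label{load}
      \ply(e,\HH)+3\ply(e,\mathcal{P})+w\ply(e,\{F\})\le 21.
    \end{equation}
  \end{clm}

  In case (i), take $\HH:=\emptyset$ and let $F$ and every $P_i$ be $X$. The left side of \eqref{load} is then at most $18+3$. We proceed by induction on $|E(X)|$, treating case (ii) before case (iii) for each number of edges. Assume that $X$ has at least two edges.

  Both cases use the following way of passing pairs to the members of a partition $\ZZ$ of $X$. For each $i$, choose a path in $I(\ZZ)$ that joins the vertices of $\pi_i$. Each $Z\in\ZZ$ on this path \defin{receives} the pair formed by its two neighbours on the path. Once each received pair is linked by a subgraph of its piece, the union $P_i$ of the subgraphs that correspond to $\pi_i$ links $\pi_i$.

  \medskip\noindent\emph{Case (ii).}
  Apply Lemma~\ref{bypass} with $U:=\pi_1\cup\cdots\cup\pi_d$. Divide the pairs into two groups of at most three. Choose their paths in $I(\ZZ)$ by applying Lemma~\ref{three_paths} to each group of three, and arbitrarily for a smaller group. If $Z\in\ZZ$ is not a single edge, then $I(\ZZ)-Z$ links $U$ by Lemma~\ref{bypass}(b), so $Z$ receives at most four pairs. A single edge receives at most six.

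  Each $Z\in\ZZ$ has fewer edges than $X$. We may therefore apply case (i) or (iii) to $Z$, with the set $\partial Z$, the pairs that $Z$ receives, and $w=3$. This gives $F_Z$, $\mathcal{P}_Z$, and $\HH_Z$, and it determines $\mathcal{P}$. Let $F$ be a spanning forest of $\bigcup_{Z\in\ZZ}F_Z$. A path in $X$ between two vertices of $S$ is a concatenation of subpaths, each contained in some $Z$ and having its ends in $\partial Z$. Hence $F$ links $S$.

  Let $H_j:=\bigcup_{Z\in\ZZ_j}F_Z$. The forests in this union meet only in $B_{N_j}$, so $H_j$ is tame. Let $\HH$ consist of $H_1,\ldots,H_m$ and the members of all the families $\HH_Z$. By Lemma~\ref{replace}, $H_j$ and the pieces in $\ZZ_j$ generate $X_j$. By Lemma~\ref{bypass}(c), it follows that $\HH$ generates $X$. An edge $e$ of $Z$ is in at most two of the graphs $H_j$, and it is in $H_j$ or in $F$ only if it is in $F_Z$. So the left side of \eqref{load} is at most
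  \[
    \ply(e,\HH_Z)+3\ply(e,\mathcal{P}_Z)+(2+1)\ply(e,\{F_Z\})\le 21.
  \]

  \medskip\noindent\emph{Case (iii).}
  Apply Lemma~\ref{tripods} to $X$ and $S$, so that $|N|\le 2k\le ck^3$ and $|\partial_X Y|\le 2k^2$ for each $Y\in\YY$. Pass the pairs to the members of $\YY$ along arbitrary paths in $I(\YY)$. In addition, give each $Y$ at most two \defin{extra} pairs, chosen so that linking both of them links $R_Y$. Each $Y$ now has at most six pairs.

  Apply case (ii) to each $Y$, with these pairs and the set $\partial_X Y$. This gives $F_Y$, $\mathcal{P}_Y$, and $\HH_Y$, and it determines $\mathcal{P}$. Let $F$ be a spanning forest of the union of the subgraphs that link the extra pairs. By Lemma~\ref{tripods}(b), $F$ links $S$.

  The graph $H:=\bigcup_{Y\in\YY}F_Y$ is tame, since the forests $F_Y$ meet only in $B_N$. Let $\HH$ consist of $H$ and the members of all the families $\HH_Y$. By Lemma~\ref{replace}, $\HH$ generates $X$. For an edge $e$ of $Y$, we have $\ply(e,\mathcal{P})+\ply(e,\{F\})\le\ply(e,\mathcal{P}_Y)$. So the left side of \eqref{load} is at most
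  \[
    \ply(e,\HH_Y)+\ply(e,\{F_Y\})+3\ply(e,\mathcal{P}_Y)\le 21. \qedhere
  \]
\end{proof}

\subsection{Proofs of Theorems~\ref{treewidth} and~\ref{adhesions}}\label{proof_of_treewidth}

\begin{proof}[Proof of Theorem~\ref{treewidth}]
  We begin with a standard reduction to bounded degree. Take a tree decomposition $(B_x:x\in V(T))$ of $G$ of width at most $k$ in which $T$ has maximum degree at most $3$. Let $G'$ have a vertex $(v,x)$ for each node $x$ and each $v\in B_x$. Join $(v,x)$ to $(v,y)$ whenever $xy\in E(T)$ and $v\in B_x\cap B_y$. For each edge $vw$ of $G$, choose one node $x$ with $v,w\in B_x$ and join $(v,x)$ to $(w,x)$. Then $G'$ has maximum degree at most $k+3$, and $\bn(G)\le\bn(G')$ by Lemma~\ref{contract}.

  Subdivide each edge of $T$. Give each original node $x$ the bag $B_x\times\{x\}$, and give each new node the union of the bags of its two neighbours. This is a tree decomposition of $G'$ with bags of size at most $2k+2$ and adhesions of size at most $k+1$. Let $\HH$ be the family given by Theorem~\ref{cover}. Each $H\in\HH$ becomes a forest after the deletion of $O(k^4)$ vertices, and therefore after the deletion of $O(k^5)$ edges. Thus $\CC(H)$ has dimension $O(k^5)$, and $\bn(H)\in O(\log k)$ by Theorem~\ref{knauer}. The result follows from \eqref{product}.
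\end{proof}

\begin{proof}[Proof of Theorem~\ref{adhesions}]
  The graphs $H_0,\ldots,H_n$ partition the edges of $G$. Let $F_i$ be a spanning forest of $H_i$, and let $G^*:=F_0\cup\cdots\cup F_n$. By Lemma~\ref{replace}, $\bn(G)\le b+\bn(G^*)$. Take a tree decomposition of each $F_i$ of width at most $1$, and add $B_i\cap(B_{i-1}\cup B_{i+1})$ to all of its bags, where $B_{-1}=B_{n+1}=\emptyset$. Joining the trees of consecutive decompositions by an edge shows that $\tw(G^*)\le 2k+1$. Now apply Theorem~\ref{treewidth}.
\end{proof}

\subsection{Proof of Theorem~\ref{minor}}\label{proof_of_minor}

For an integer $h\ge 2$, a graph $Q$ is \defin{$h$-almost-embeddable} if it has a set $A$ of at most $h$ vertices such that $Q-A=Q_0\cup Q_1\cup\cdots\cup Q_r$, where $r\le h$ and the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
  \item The graph $Q_0$ is embedded in a surface of Euler genus at most $h$, and the \defin{vortices} $Q_1,\ldots,Q_r$ are pairwise vertex-disjoint.
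  \item The surface contains pairwise disjoint closed discs, one for each vortex. The disc of $Q_i$ meets the drawing of $Q_0$ exactly in $V(Q_0)\cap V(Q_i)$, and these vertices lie on its boundary.
  \item If $v_1,\ldots,v_m$ are these vertices in order around the disc, then $Q_i$ has a path decomposition $W_1,\ldots,W_m$ of width at most $h$ with $v_j\in W_j$ for each $j$.
\end{enumerate}
Any $p$ vertices of $Q-A$ span at most $3(p+h)$ edges of $Q_0$ and at most $hp$ edges of the vortices. Hence every clique of $Q$ has $O(h)$ vertices. We use the polynomial version of the Graph Minor Structure Theorem of Robertson and Seymour \cite{robertson}.

\begin{thm}[Gorsky, Seweryn, and Wiederrecht \cite{gorsky}]\label{structure}
  For each $t\ge 5$ there is an $h\le t^{O(1)}$ such that every $K_t$-minor-free graph has a tree decomposition in which every torso is $h$-almost-embeddable.
\end{thm}

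The subgraphs in Theorem~\ref{cover} consist of parts of bags with trees attached, so we need a version of basis number that allows for these trees. A graph $J$ with $V(Q)\subseteq V(J)$ is an \defin{extension} of $Q$ if $J[V(Q)]\subseteq Q$, the graph $J-V(Q)$ is a forest, and the neighbourhood in $J$ of each component of $J-V(Q)$ is a clique of $Q$. Let $\bn^*(Q)$ be the supremum of $\bn(J)$ over all extensions $J$ of $Q$. Deleting edges from $Q$ does not increase $\bn^*(Q)$.

\begin{lem}\label{apex}
  Let $A$ be a set of at most $a$ vertices of a graph $X$, where $a\ge 2$. Then
  \[ \bn(X)\le\bn(X-A)+O(\log a)\quad\text{and}\quad\bn^*(X)\le\bn^*(X-A)+O(\log a). \]
  In particular, $\bn^*(X)\in O(\log a)$ if $X$ has at most $a$ vertices.
\end{lem}

\begin{proof}
  Apply Lemma~\ref{replace} with $Z_1:=X-A$ and with $F_1$ a spanning forest of $Z_1$. Since $X^*-A$ is a forest, $\tw(X^*)\le a+1$, and Theorem~\ref{treewidth} gives the first inequality. The second follows from the first, because $J-A$ is an extension of $X-A$ whenever $J$ is an extension of $X$.
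\end{proof}

\begin{lem}\label{torsos}
  Let $G$ have a tree decomposition with adhesions of size at most $k$, where $k\ge 2$, in which every torso $Q$ has $\bn^*(Q)\le b$. Then $\bn(G)\le 21b+O(\log k)$.
\end{lem}

\begin{proof}
  By Theorem~\ref{cover} and \eqref{product}, it suffices to show that $\bn(H)\le b+O(\log k)$ whenever $H\subseteq G$ and $H-B_N$ is a forest for a set $N$ of $O(k^3)$ nodes. Root $T$ and delete the edge from each non-root node of $N$ to its parent. Each resulting subtree contains at most one node of $N$. Let $A$ be the union of the adhesions of the deleted edges, so $|A|\in O(k^4)$.

  A component $J$ of $H-A$ meets the bags of only one of the subtrees. So either $J$ is a tree, or $J-B_x$ is a forest for some $x\in N$. In the second case, the neighbourhood in $J$ of each component of $J-B_x$ is contained in an adhesion at $x$. Thus, after adding the missing vertices of $B_x$ as isolated vertices, $J$ is an extension of the torso at $x$. Therefore $\bn(H-A)\le b$, and Lemma~\ref{apex} completes the proof.
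\end{proof}

It remains to bound $\bn^*$ for almost-embeddable graphs. We start with graphs on surfaces, where the difficulty is that trees may be attached to cliques that do not lie on a face.

\begin{lem}\label{surface}
  If $Q$ has Euler genus at most $h$, where $h\ge 2$, then $\bn^*(Q)\in O(\log h)$.
\end{lem}

\begin{proof}
  Embed $Q$ in a surface $\Sigma$ of Euler genus at most $h$. If some triangle of $Q$ does not separate $\Sigma$, then delete its vertices, cut $\Sigma$ along it, and cap the holes with discs. This lowers the Euler genus, so it can be done at most $h$ times. By Lemma~\ref{apex}, we may therefore assume that every triangle of $Q$ separates $\Sigma$.

  Call an induced subgraph $R$ of $Q$ an \defin{atom} if there is no clique, empty or not, whose deletion leaves $R$ disconnected. We first show that $\bn^*(R)\in O(\log h)$ for every atom $R$. By Lemma~\ref{apex}, we may assume that $R$ has at least five vertices.

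  Let $K$ be the vertex set of a triangle of $R$. Since $R-K$ is connected, it is drawn on one side of the triangle. Every edge of $R$ outside the triangle has an end in $R-K$, so it is drawn on that side too. The other side is therefore a face $f_K$ of $R$, not necessarily a disc, whose boundary is the triangle. In particular, the two edges of the triangle at each of its vertices are consecutive in the cyclic order around that vertex. If $R$ contained a copy of $K_4$, then each vertex of this copy would have three pairwise consecutive edges, and so would have degree $3$. This is impossible, as $R$ is connected and has at least five vertices. So every clique of $R$ has at most three vertices.

  Let $J$ be an extension of $R$. We may discard the components of $J$ that avoid $V(R)$, since they are trees. For each non-empty clique $K$ of $R$, let $J_K$ be formed by the edges incident to those components of $J-V(R)$ whose neighbourhood is exactly $K$, together with $K$ itself if it is an edge of $J$. Consider only the graphs $J_K$ that have an edge. They are connected, they partition $E(J)$, and $\partial_J J_K\subseteq K$. Since $J_K-K$ is a forest, $\tw(J_K)\le 4$, and so $\bn(J_K)\in O(1)$.

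  Let $F_K$ be a minimal subtree of $J_K$ that contains $K$. If $|K|=1$, then $F_K$ is a vertex. If $|K|=2$, then $F_K$ is a path, which we draw in place of the edge $K$. If $|K|=3$, then $F_K$ is a path or a subdivision of $K_{1,3}$ with its leaves in $K$, which we draw in $f_K$. Distinct triangles have distinct faces, so the union of the trees $F_K$ embeds in $\Sigma$. Lemma~\ref{replace} and Theorem~\ref{knauer} now give $\bn(J)\in O(\log h)$, as claimed.

  Finally, let $J$ be an extension of $Q$. Splitting repeatedly along separating cliques gives a tree decomposition of $Q$ whose adhesions are cliques and whose bags induce atoms. For each component $D$ of $J-V(Q)$, take a tree decomposition of $D$ of width at most $1$, add the neighbourhood of $D$ to all its bags, and attach it to an original node whose bag contains this clique. The result is a tree decomposition of $J$ with adhesions of size $O(h)$. Each torso is a spanning subgraph of an atom or has $O(h)$ vertices. By Lemmas~\ref{apex} and~\ref{torsos}, $\bn(J)\in O(\log h)$.
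\end{proof}

To deal with vortices we use two facts about treewidth. The first is that a connected graph of Euler genus at most $g$ and diameter at most $d$ has treewidth less than $(2g+3)(d+1)$. This follows from the bound $2g+3$ on layered treewidth due to Dujmovi\'c, Morin, and Wood \cite{dujmovic}.

For the second, suppose that each vertex $u$ of a graph $X$ is assigned a non-empty set $\varphi(u)$ that induces a connected subgraph of a graph $Y$. Suppose also that adjacent vertices are assigned sets that intersect or are joined by an edge, and that each vertex of $Y$ is in $\varphi(u)$ for at most $p$ vertices $u$. Replacing each bag $B$ of a tree decomposition of $Y$ by $\{u:\varphi(u)\cap B\ne\emptyset\}$ shows that
\begin{equation}\label{blowup}
  \tw(X)+1\le p\,(\tw(Y)+1).
\end{equation}

\begin{lem}\label{vortices}
  If $Q$ is $h$-almost-embeddable, then $\bn^*(Q)\in O(\log h)$.
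\end{lem}

\begin{proof}
  By Lemma~\ref{apex}, we may assume that $Q=Q_0\cup Q_1\cup\cdots\cup Q_r$. Let $\Omega:=V(Q_1\cup\cdots\cup Q_r)$. We first prove the following, by an argument in the style of \cite{grohe,dujmovic}.
  \begin{quote}
    $(**)$\quad If $Q'$ is a spanning subgraph of $Q$ and $Q'-\Omega$ is a forest, then $\tw(Q')\in O(h^3)$.
  \end{quote}
  Construct a graph $Y$ from $Q'\cap Q_0$ as follows. In the disc of each vortex $Q_i$, draw the missing edges of the path $v_1\cdots v_m$ and a new vertex $z_i$ adjacent to $v_1,\ldots,v_m$. Let $\Omega^+$ consist of the vertices $z_i$ and their neighbours. Then $Y$ has Euler genus at most $h$, and $Y-\Omega^+$ is a forest.

  Repeatedly delete vertices outside $\Omega^+$ of degree at most $1$, which does not change $\max\{\tw(Y),1\}$. Let $Y'$ be a component of what remains that has an edge, and take a cellular embedding of $Y'$ in a surface of Euler genus at most $h$ (see \cite{mohar}). Every facial walk meets $\Omega^+$, since otherwise it would be a closed walk in a forest that never traverses an edge and immediately returns along it. Add a vertex in each face, adjacent to all vertices of that face. Every vertex is now within distance $3$ of some $z_i$, so the resulting connected graph has diameter at most $7h$. It follows that $\tw(Y)\in O(h^2)$. Now set $\varphi(u):=\{v_j:u\in W_j\}$ for each vertex $u$ of a vortex, and $\varphi(u):=\{u\}$ for $u\notin\Omega$. Then \eqref{blowup}, with $p=h+1$, proves $(**)$.

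  Let $J$ be an extension of $Q$, let $F$ be a spanning forest of $J-\Omega$, and let $J^*$ be obtained from $J$ by deleting the edges of $J-\Omega$ that are not in $F$. Since $J-\Omega$ is an extension of $Q-\Omega\subseteq Q_0$, Lemmas~\ref{replace} and~\ref{surface} give $\bn(J)\le\bn(J^*)+O(\log h)$. By Theorem~\ref{treewidth}, it suffices to show that $\tw(J^*)\in O(h^4)$.

  For each component $D$ of $J^*-V(Q)$, let $K_D$ be its neighbourhood in $J^*$. This is a clique of $Q$, so $|K_D|\in O(h)$. Let $Q''\subseteq Q$ be obtained from $J^*[V(Q)]$ by making each $K_D$ a clique. Attaching decompositions of the trees $D$ as in Lemma~\ref{surface} shows that $\tw(J^*)\le\tw(Q'')+O(h)$.

  Root each component of $F$ that meets $V(Q)$ at a vertex of $Q$. If $K_D\not\subseteq\Omega$, then $K_D\sm\Omega$ consists of the parent $p_D$ of the highest vertex of $D$ and a set $M_D$ of vertices whose parents are in $D$. The sets $M_D$ are pairwise disjoint. Let $Q'\subseteq Q''$ consist of $J^*[V(Q)]$, all edges of $Q''$ incident to $\Omega$, and, for each such $D$, a path with vertex set $K_D\sm\Omega$ that starts at $p_D$.

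  The graph $Q'-\Omega$ is obtained from $F$ by replacing each tree $D$ and its incident edges with a path through its neighbours in $F$. This creates no cycle, so $\tw(Q')\in O(h^3)$ by $(**)$. Set $\varphi(u):=M_D$ if $u\in M_D$ for some $D$, and $\varphi(u):=\{u\}$ otherwise. These sets are connected in $Q'$, and $u\in\varphi(u)$ for every $u$. An edge of $Q''$ that is not in $Q'$ joins two vertices of some $M_D$, or joins $p_D$ to a vertex of $M_D$. In the latter case, $p_D$ has a neighbour in $M_D$ in the graph $Q'$. So \eqref{blowup} applies with $X=Q''$, $Y=Q'$, and $p\in O(h)$, and it gives $\tw(Q'')\in O(h^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minor}]
  We may assume that $t\ge 5$. Take the tree decomposition given by Theorem~\ref{structure}. Each adhesion is a clique of a torso, so it has size $O(h)$. By Lemmas~\ref{torsos} and~\ref{vortices}, $\bn(G)\in O(\log h)=O(\log t)$.
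\end{proof}

\begin{proof}[Proof of Corollary~\ref{hadwiger}]
  The upper bound is Theorem~\ref{minor} with $t=\eta+1$. For the lower bound, we may assume that $\eta$ is large, since $\bn(G)\ge 1$. Let $R$ be a graph with at most $\eta$ vertices and $\bn(R)\in\Omega(\log\eta)$, as in the introduction. Then $R$ is a minor of $G$. A spanning tree of each branch set, together with one edge of $G$ for each edge of $R$, forms a subgraph $H$ with $\bn(H)\ge\bn(R)$, by Lemma~\ref{contract}.
\end{proof}

\section{Conclusions}

Theorems~\ref{treewidth} and~\ref{minor} determine, up to a constant factor, the largest basis number of a graph with given pathwidth, treewidth, or largest clique minor. They also sharpen a theorem of Geniet and Giocanti \cite{geniet} on clique-sums. Suppose that a class is closed under subgraphs and that its members have basis number at most $b\ge 1$. By Corollary~\ref{hadwiger}, the class excludes $K_t$ as a minor for some $t\le 2^{O(b)}$. So does any graph with a tree decomposition whose torsos are in the class. Such a graph therefore has basis number $O(b)$, regardless of the size of the adhesions.

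We have not tried to optimize the hidden constants. For small pathwidth, the minimal-span bases of coding theory \cite{kschischang} give the explicit bound $\bn(G)\le\pw(G)+1$, as follows. Assign each edge to a bag of an optimal path decomposition, and order the edges accordingly. Choose a basis of $\CC(G)$ that minimizes the sum, over its members, of the distance in this order from first edge to last edge. No two members have the same first edge or the same last edge, since otherwise their sum could replace the longer one. Fix an edge $e$, and let $G^-$ and $G^+$ be formed by the edges before and after $e$. Then $\CC(G^-)$ and $\CC(G^+)$ are spanned by the basis members that they contain, so the ply of $e$ is at most the codimension of $\CC(G^-)+\CC(G^+)$ in $\CC(G)$. This subspace is the kernel of the linear map that records whether $e\in C$ and which vertices have odd degree in $C\cap E(G^-)$. Those vertices form an even subset of the bag of $e$, so the codimension is at most $\pw(G)+1$.

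The proof of Theorem~\ref{treewidth} uses nothing deeper than Theorem~\ref{knauer}. The proof of Theorem~\ref{minor} depends on Theorem~\ref{structure}, and it inherits a very large constant from the degree of the polynomial there. A direct argument would be of interest.

\begin{prob}
  Prove Theorem~\ref{minor} without using the Graph Minor Structure Theorem.
\end{prob}

\end{document}
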